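\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assum}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\f}{{\bf f}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\At}{{\mathcal A}}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\dist}{dist}

\title{Optimal Closures of the Carleman Linearization and Their Convergence over the Entire Time Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Carleman linearization turns a nonlinear system into an infinite chain of linear equations for the monomials of its state. The chain is usually cut at degree $N$ by setting the higher monomials to zero, which in general works only for short times or small data. We determine what can be achieved when these monomials are instead replaced by linear combinations of the retained ones. A closure obtained from a Riccati equation converges exponentially, with an explicit bound, as long as the trajectory stays in a prescribed cube. For an autonomous analytic system on a compact forward invariant domain, time-invariant closures attain the exponential rate of best polynomial approximation of the flow, on every finite or infinite horizon. No linear model on the same monomials has a better rate. We also characterize the systems for which exponential convergence on a trapping region is possible over the entire time horizon: the attractor must be an exponentially stable analytic manifold on which the flow is analytically conjugate to a rotation, and this condition suffices. In particular, such convergence holds on every compact subset of the basin of any finite collection of hyperbolic stable equilibria and limit cycles. For the Van der Pol oscillator it holds on every compact set that omits the origin.
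\end{abstract}

\section{Introduction}

Most tractable methods for control, estimation and verification are linear, so it matters how much of the behavior of a nonlinear system a finite linear system can reproduce. We consider
\begin{equation}\label{system}
\dot\x(t)=\f(t,\x(t)),\qquad \x(0)=\x_0\in{\mathbb R}^d,
\end{equation}
where $\f$ is continuous in $t$ and analytic in $\x$. Carleman \cite{Car} observed that the monomials of $\x(t)$ solve an infinite linear system. Its usual finite section keeps the monomials of degree at most $N$ and discards the others.

The convergence of this section has been studied in \cite{FP,Liu} for polynomial fields, and by Amini, Zheng, Sun and Motee \cite{AZSM} for analytic ones. The latter prove exponential convergence for small initial states on an explicit time interval. They extend it to all times when the Jacobian at the origin is diagonal and stable and the drift is small. They single out two problems: to find the conditions under which finite sections converge, and to quantify the time range of convergence. Later work has sharpened the bounds \cite{BC}, replaced dissipativity by nonresonance \cite{WWL}, and shifted the expansion point \cite{WJVD}. Restrictions on the data or the horizon remain, and for a simple reason. When $\f(t,{\bf 0})={\bf 0}$, the usual section returns a Taylor polynomial of the flow map, and the Taylor series may have a small radius of convergence. Switching between local sections \cite{NJ} and resumming the output \cite{Zhu} reach further, but they give up the use of one linear system with a fixed linear output.

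Discarding the higher monomials is only one way to close the chain. In 1963 Bellman and Richardson \cite{BR} proposed to replace them by linear combinations of the retained ones, chosen by least squares, and raised the question of stability of the closed system. Linear models that capture nonlocal features such as limit cycles have since been sought in \cite{JT}. Exact finite linear embeddings are now well understood, and they meet serious obstructions \cite{KA,LOS}.

In this paper we treat the two problems of \cite{AZSM} for the whole class of linear closures. A closure keeps the dimension and the initial condition of the usual section, and it keeps every equation that does not involve a discarded monomial. The main results are Theorems \ref{optimal} and \ref{character}. The first identifies the best exponential rate of closures on every horizon, including $[0,\infty)$. The second gives a necessary and sufficient condition for exponential convergence on $[0,\infty)$. To our knowledge, no closure was previously proved to converge uniformly in time on the basin of a general stable limit cycle. Two further results apply to time-varying systems. Theorem \ref{global} is an explicit bound that needs no equilibrium and no stability. Theorem \ref{lyapunov} gives convergence for all times on a full sublevel set of a Lyapunov function, with a closure that does not depend on the control input.

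The idea of closing a moment chain by a minimization is due to Fursikov \cite{Fu}, who used extremal problems for the Navier--Stokes chain at large Reynolds numbers. The rate of that scheme was estimated in \cite{FI}. These are the closest predecessors of Theorem \ref{global}. A Riccati equation also appears in Turkington's best-fit closure \cite{Tu}. On a finite horizon and an invariant domain, the least-squares closure can be analyzed by the energy method for spectral schemes \cite{GO}, with constants that grow exponentially in time. The difficulty addressed here is the infinite horizon, where an arbitrarily small error in a frequency eventually destroys the approximation. We select exact oscillatory modes by a maximal volume principle and damp the remaining directions by linear-quadratic feedback.

Section \ref{closure.sec} defines closures and constructs the Riccati closure. Section \ref{conv.sec} states the convergence theorems, and Section \ref{ex.sec} applies them to benchmark systems. The proofs are collected in Section \ref{proof.sec}.

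\section{Carleman Linearization and Its Finite-Section Closures}\label{closure.sec}

Let $\PP_N$ be the space of polynomials of degree at most $N\ge1$, of dimension $n=\binom{N+d}{d}$, and let $L_tg=\f(t,\cdot)\cdot\nabla g$. We write $|\cdot|$ for the Euclidean norm and $x_1,\dots,x_d$ for the coordinate functions. Along a solution of \eqref{system}, the functional $z(t):g\mapsto g(\x(t))$ satisfies
\begin{equation}\label{carleman}
\frac{d}{dt}z(t)(g)=z(t)(L_tg).
\end{equation}
With $g$ running through the monomials, this is the Carleman linearization. For the explicit bound we use the decay condition of \cite{AZSM}, extended to the constant term.

\begin{assum}\label{decay}
The field is $\f(t,\x)=\sum_\alpha \f_\alpha(t)\x^\alpha$ with continuous coefficients, and there are $D_0,R>0$ such that
$\sum_{j=1}^d\sum_{|\alpha|=k}|f_{j,\alpha}(t)|\le D_0R^{-k}$ for all $k\ge0$ and $t\ge0$.
\end{assum}

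A polynomial field with bounded coefficients satisfies this for every $R$ and a suitable $D_0$. In terms of the blocks $\z_k=[\x^\alpha]_{|\alpha|=k}$, equation \eqref{carleman} reads
\begin{equation}\label{blocks}
\dot\z_k=\sum_{l\ge k-1}{\bf A}_{k,l}(t)\z_l,\qquad
{\bf A}_{k,l}=\Big[\sum_{j=1}^d\alpha_jf_{j,\beta-\alpha+{\bf e}_j}\Big]_{|\alpha|=k,\,|\beta|=l},\qquad k\ge1,
\end{equation}
where $\z_0=1$ and coefficients whose index has a negative entry are zero.

A \emph{closure of order $N$} is a linear projection $\Pi$ onto $\PP_N$, defined on a space that contains $\PP_N+L_t\PP_N$. It may depend on $t$ unless we say otherwise. The \emph{closed finite section} is the following linear system for a functional $y(t)$ on $\PP_N$:
\begin{equation}\label{section}
\frac{d}{dt}y(t)(p)=y(t)(\Pi L_tp),\qquad y(0)(p)=p(\x_0),\qquad p\in\PP_N.
\end{equation}
Its first block is $\y_{1,N}(t)=[y(t)(x_1),\dots,y(t)(x_d)]^T$. Taylor truncation at the origin gives the usual section. If $\f$ is a polynomial of degree $D$, then every closure leaves the block rows $k\le N-D+1$ of \eqref{blocks} unchanged. For a quadratic field, only the last block row is affected.

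We now regard the discarded terms as a control input. Let $H$ be a Hilbert space of functions and let $\PP\subset H$ be a finite-dimensional subspace, usually $\PP_N$. Assume that $t\mapsto L_tp$ is continuous into $H$ for $p\in\PP$. A \emph{moment path} is a locally square integrable map $m$ from $[0,T)$ to the dual $H^*$ such that
\[
m(t)(p)=m(0)(p)+\int_0^tm(\sigma)(L_\sigma p)\,d\sigma,\qquad p\in\PP.
\]
Its initial state is $m(0)|_\PP$. For $\gamma\in{\mathbb R}$, its cost is
\[
J(m)=\int_0^Te^{-2\gamma t}\|m(t)\|^2dt.
\]
Take an orthonormal basis $(p_i)$ of $\PP$, and put $\y=[m(p_i)]_i$ and $u=m|_{\PP^\perp}$. Then moment paths are the trajectories of the control system
\[
\dot\y={\bf A}\y+{\bf B}u,\qquad \|m\|^2=|\y|^2+\|u\|^2.
\]
Here ${\bf A}=[\langle L_tp_i,p_j\rangle]_{i,j}$, and ${\bf BB}^*$ is the Gram matrix of the components of the $L_tp_i$ orthogonal to $\PP$. Minimizing $J$ is therefore the classical regulator problem \cite{Ka}, whose solution we recall.

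\begin{proposition}\label{lqr}
Suppose that $T<\infty$, or that $T=\infty$ and a path of finite cost starts from every state at every initial time. For each initial state there is a unique moment path of least cost. It is given by the feedback $u=-{\bf B}^*{\bf X}\y$, where
\[
-\dot{\bf X}=({\bf A}-\gamma{\bf I})^*{\bf X}+{\bf X}({\bf A}-\gamma{\bf I})-{\bf XBB}^*{\bf X}+{\bf I}.
\]
For $T<\infty$ one takes ${\bf X}(T)={\bf 0}$. For $T=\infty$ one takes the increasing limit of these solutions, which is constant if $\f$ is time-independent.
\end{proposition}

The feedback extends each functional on $\PP$ linearly to $H$. So the optimal path has the form $m(t)=y(t)\circ\Pi(t)$ for a projection $\Pi(t):H\to\PP$. We call $\Pi$ the \emph{Riccati closure}. Its finite section is
\begin{equation}\label{closedloop}
\dot\y=({\bf A}-{\bf BB}^*{\bf X})\y.
\end{equation}
The matrix in \eqref{closedloop} does not depend on $\x_0$, and it is computed without solving \eqref{system}.

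\section{Convergence of Closed Finite Sections of the Carleman Linearization}\label{conv.sec}

We begin with the explicit bound. Under Assumption \ref{decay}, take any $0<M<R$ and set
\[
\theta=(M/R)^{1/3},\qquad r=\theta^2R,\qquad \Lambda=\frac{D_0}{R\,\theta(1-\theta)\ln(1/\theta)}.
\]
Let $H$ be the space of power series with norm $\|\sum c_\alpha\x^\alpha\|^2=\sum r^{2|\alpha|}|c_\alpha|^2$. For this norm, ${\bf A}$ is the matrix of the usual section up to a diagonal scaling.

\begin{theorem}\label{global}
Suppose that Assumption \ref{decay} holds, and let $0<T\le\infty$. Call a solution of \eqref{system} admissible if $\|\x(t)\|_\infty\le M$ on $[0,T)$. If $T=\infty$, assume that the initial states of admissible solutions form a set with nonempty interior. Then the Riccati closure in $H$ with $\gamma=\Lambda/2$ satisfies
\begin{equation}\label{globalbound}
|\y_{1,N}(t)-\x(t)|\le \frac{RN}{(1-\theta^2)^{(d+1)/2}}\;\theta^{\,Ne^{-\Lambda t}}
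\end{equation}
for every admissible solution, every $t<T$ and every $N\ge2e^{\Lambda t}$. If $|\x(t)|\le M$ on $[0,T)$, the exponent $(d+1)/2$ can be replaced by $1$.
\end{theorem}

For polynomial fields $M$ is arbitrary. For instance, one sequence of time-invariant sections converges exponentially at each time, for all initial states in a given bounded set, for the Lorenz system. The factor $e^{-\Lambda t}$ cannot in general be replaced by a subexponential one; see Section \ref{scalar.sec}.

To find the best possible rate we turn to autonomous systems. We write $L$ for $L_t$ and $\Phi_t$ for the flow.

\begin{assum}\label{domain}
The set $K\subset{\mathbb R}^d$ is the closure of a bounded open set with Lipschitz boundary, not necessarily connected. The field $\f$ is time-independent and real analytic near $K$, and $\Phi_t(K)\subset K$ for all $t\ge0$.
\end{assum}

Let $\|g\|_K=\max_K|g|$. For $0<T\le\infty$ define
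\[
E_N(T)=\sup_{0\le t<T}\ \max_j\ \min_{p\in\PP_N}\|x_j\circ\Phi_t-p\|_K,\qquad
\rho(T)=\limsup_{N\to\infty}E_N(T)^{1/N}.
\]
The error of a closure $\Pi_N$ of order $N$ is
\[
{\mathcal E}(\Pi_N,T)=\sup_{\x_0\in K}\ \sup_{0\le t<T}\|\y_{1,N}(t)-\x(t)\|_\infty .
\]
At each time, $\y_{1,N}(t)$ is a polynomial of degree at most $N$ in $\x_0$. Hence
\begin{equation}\label{lower}
{\mathcal E}(\Pi_N,T)\ge E_N(T).
\end{equation}
The same lower bound holds for any linear system with a linear output whose initial state is a polynomial of degree at most $N$ in $\x_0$, whatever its dimension and time dependence. In $E_N(T)$ the polynomial is chosen afresh for each $t$. Our first main result says that a single time-independent closure of each order achieves the same rate. We use the Sobolev norms $\|g\|_s^2=\sum_{|\alpha|\le s}\int_K|\partial^\alpha g|^2$ and the space $\VV_N=\PP_N+L\PP_N$.

\begin{theorem}\label{optimal}
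Suppose that Assumption \ref{domain} holds. For every $0<T\le\infty$ with $\rho(T)<1$ there are time-independent closures $\Pi_N$ such that
\begin{equation}\label{rate}
\limsup_{N\to\infty}{\mathcal E}(\Pi_N,T)^{1/N}=\rho(T).
\end{equation}
More precisely, the following hold.
\begin{itemize}
\item[(a)] Fix an integer $s>d/2$. Take the Riccati closure in $(\VV_N,\|\cdot\|_s)$ with $\gamma>0$ and with the cost integrated over $[0,\infty)$. If $\rho(T)<\rho<1$, then
\begin{equation}\label{riccatibound}
\|\y_{1,N}(t)-\x(t)\|_\infty\le C\rho^N\big(1+\sqrt{t/\gamma}\,e^{\gamma t}\big),\qquad \x_0\in K,\ 0\le t<T,
\end{equation}
where $C$ is independent of $N,\gamma,t$ and $\x_0$. For every finite $T$ one has $\rho(T)<1$, so a fixed $\gamma$ gives \eqref{rate} for all finite $T$ at once.
\item[(b)] If $\rho(\infty)<1$, there are time-independent closures, possibly with complex coefficients, that satisfy \eqref{rate} for $T=\infty$. Each eigenvalue of $\Pi_NL$ on $\PP_N$ is either purely imaginary and semisimple, or has real part below a negative constant independent of $N$.
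\end{itemize}
\end{theorem}

Our second main result decides when $\rho(\infty)<1$. Let $\At=\bigcap_{t\ge0}\Phi_t(K)$ be the attractor of $K$. For a set $Y\subset{\mathbb R}^d$, let $Y_\delta$ denote its open $\delta$-neighborhood in ${\mathbb C}^d$.

\begin{theorem}\label{character}
Suppose that Assumption \ref{domain} holds and that $\At$ lies in the interior of $K$. The following statements are equivalent.
\begin{itemize}
\item[(i)] There are time-independent closures and constants $C$ and $\rho<1$ such that
\begin{equation}\label{alltime}
\|\y_{1,N}(t)-\x(t)\|_\infty\le C\rho^N\quad\text{for all } t\ge0,\ \x_0\in K \text{ and all } N.
\end{equation}
\item[(ii)] $\rho(\infty)<1$.
\item[(iii)] The maps $\Phi_t$, $t\ge0$, extend to uniformly bounded holomorphic maps on some $K_\delta$.
\item[(iv)] Each component of $\At$ is a real analytic submanifold, and there are finitely many components. There are $C,\mu>0$ with
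\begin{equation}\label{stable}
\dist(\Phi_t\x,\At)\le Ce^{-\mu t}\dist(\x,\At),\qquad \x\in K,\ t\ge0.
\end{equation}
There are a real analytic embedding $\Psi:\At\to{\mathbb C}^{d'}$ and a real diagonal matrix $\Omega$ with $\Psi\circ\Phi_t=e^{\ii t\Omega}\Psi$ on $\At$.
\end{itemize}
\end{theorem}

No nonresonance or Diophantine condition is needed, and the size of $K$ plays no role.

\begin{corollary}\label{basin}
Let $\f$ be time-independent and real analytic. Consider finitely many hyperbolic stable equilibria, hyperbolic stable limit cycles, and exponentially stable analytic tori on which the flow is analytically conjugate to a linear flow. For every compact subset of the union of their basins, there are time-independent closures that satisfy \eqref{alltime} on that subset.
\end{corollary}

\begin{remark}\label{compute}
If $\At$ is a single equilibrium, the closure in Theorem \ref{optimal}(b) is a real Riccati closure, with a small negative $\gamma$, on the functions that vanish there. For cycles and tori it uses exact frequencies and Fourier coefficients of the motion on $\At$. The closure in (a) needs none of this information. When $\rho(\infty)<\rho<1$, the choice $\gamma=\rho^{N/2}$ in \eqref{riccatibound} gives an error $O(\rho^{N/2})$ up to the exponentially long time $\rho^{-N/2}$.
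\end{remark}

\begin{remark}
The rotation in (iv) comes from a torus action. Torus actions are also the criterion of Kvalheim and Arathoon \cite{KA} for exact linear embeddings of compact invariant manifolds. On the basin, however, (iv) does not require an exact smooth embedding to exist. For example, $\dot\x=(2+x_1)(1-|\x|^2)\x$ satisfies (iv) on the planar annulus $1/2\le|\x|\le3/2$. The eigenvalues at its equilibria fill an interval, so it has no $C^1$ embedding into a finite-dimensional linear system.
\end{remark}

For a time-varying field the Riccati closure depends on future values of $\f$, which is inconvenient in control. Near a stable equilibrium with a known Lyapunov function this can be avoided.

\begin{theorem}\label{lyapunov}
Let $V$ be smooth on ${\mathbb R}^d$, let $K=\{V\le1\}$ be compact with ${\bf 0}\in K$, and suppose that $c_1|\x|^2\le V(\x)\le c_2|\x|^2$ on $K$ for some $c_1,c_2>0$. Suppose that each $\f(t,\cdot)$ is holomorphic and bounded by $D$ on $K_\delta$, and that $L_tV\le-\mu V$ on $K$ for some $\mu>0$. Fix an integer $a$ with $a\mu\ge2+\sup_t\|{\rm div}\,\f(t,\cdot)\|_K$. For $N\ge a$, let $\Pi g$ minimize
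\[
\int_K|g-p|^2\,V^{-a}\,d\x
\]
among the $p\in\PP_N$ that have the same Taylor polynomial of degree $a-1$ at ${\bf 0}$ as $g$. Then this closure satisfies \eqref{alltime} for $N\ge a$, with $C$ and $\rho$ depending only on $V,\mu,D,\delta$ and $a$.
\end{theorem}

This closure depends only on $V$, $a$ and $N$. For a control-affine system it therefore gives one bilinear model whose error is exponentially small for all times and all inputs that meet the hypotheses. The hypotheses of \cite[Theorem 3.4]{AZSM} provide such a $V$, namely a multiple of $|\x|^2$ on a small ball.

\section{Benchmark systems}\label{ex.sec}

The statements in this section are exact consequences of the theorems; no simulations are reported.

\subsection{Closures of one-dimensional dynamical systems}\label{scalar.sec}

The system $\dot x=-x/(1+x^2)$ is studied in \cite{AZSM} for $|x_0|<1$, where its Maclaurin series converges. Corollary \ref{basin} gives exponential convergence for all times on every bounded interval.

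Next consider the bistable system $\dot x=x-x^3$, whose flow is
\[
\Phi_t(x)=xe^t\big(1+x^2(e^{2t}-1)\big)^{-1/2}.
\]
The usual section returns the Taylor polynomial of $\Phi_t$, so it diverges once $x_0^2(e^{2t}-1)>1$. To compute the optimal rates we use the classical Bernstein--Walsh theorem \cite{Le}. If $G$ is the Green function of ${\mathbb C}\setminus K$ with pole at infinity, a function has approximation rate at most $\rho$ exactly when it is holomorphic on $\{G<\ln(1/\rho)\}$. The upper estimate is uniform over locally bounded families.

Take $K=[-b,-a]\cup[a,b]$ with $0<a<1<b$. Then $2G(\zeta)$ is the Green function of $[a^2,b^2]$ evaluated at $\zeta^2$, and $G(0)=\frac12\ln\frac{b+a}{b-a}$. On $\{G<G(0)\}$ we have ${\rm Re}\,\zeta^2>0$, so $\Phi_t$ is holomorphic there and $|\Phi_t(\zeta)|^2\le1+|\zeta|^2$. Every larger sublevel set is connected, so the limit ${\rm sign}(x)$ of $\Phi_t$ does not extend to it. Therefore
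\[
\rho(\infty)=\sqrt{\frac{b-a}{b+a}}.
\]
By Theorem \ref{optimal}, time-invariant sections follow the trajectories in both wells for all times at exactly this rate.

If instead $K=[-b,b]$ contains the unstable equilibrium, the branch points $\pm\ii(e^{2t}-1)^{-1/2}$ give
\[
\ln\frac1{\rho(T)}={\rm arsinh}\,\frac{1}{b\sqrt{e^{2T}-1}}\sim \frac{e^{-T}}{b}\qquad (T\to\infty).
\]
By \eqref{lower}, every linear model on $\PP_N$ then loses accuracy in the manner of \eqref{globalbound}.

\subsection{Closures of the Van der Pol oscillator}

For $\mu>0$, the system $\dot x_1=x_2$, $\dot x_2=-x_1+\mu(1-x_1^2)x_2$ has a hyperbolic limit cycle that attracts every point except the origin. Its usual section is exponentially unstable for every $N$. By Corollary \ref{basin}, on any compact set that omits the origin one can change the block rows $N-1$ and $N$ so that the error is at most $C\rho^N$ for all $t\ge0$.

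On a neighborhood of the origin, no closures converge uniformly in time at any rate. Bounded sets of polynomials of a fixed degree are equicontinuous, so such convergence would make $\{\Phi_t\}_{t\ge0}$ equicontinuous. This contradicts the instability of the origin.

\section{Technical proofs of the main theorems}\label{proof.sec}

The letters $C$ and $c$ denote constants that do not depend on $N$, on time or on the initial state. They may change from line to line.

\subsection{Proof of Theorem \ref{global}}

Minimality bounds the error in a time-integrated norm. A moving weight, in the spirit of Ovsyannikov's method, then shows that its first block is exponentially small.

\begin{proof}
An admissible solution gives a moment path $z$ with
\[
\|z(t)\|^2=\sum_\alpha r^{-2|\alpha|}\x(t)^{2\alpha}\le(1-\theta^2)^{-d},
\]
because $M/r=\theta$. If $|\x(t)|\le M$, the sum is at most $(1-\theta^2)^{-1}$, which accounts for the last sentence of the theorem. For $T=\infty$, the positions of admissible solutions at any time contain an open set. Evaluations at these positions span $\PP_N^*$, so Proposition \ref{lqr} applies.

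Let $m$ be the optimal path with the same initial state as $z$. In the inner product defined by $J$, it is orthogonal to all paths of finite cost with zero initial state. Hence $J(z-m)\le J(z)\le(1-\theta^2)^{-d}/\Lambda$. With $b=\|z-m\|$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{bint}
\int_0^Te^{-\Lambda t}b(t)\,dt\le(1-\theta^2)^{-d/2}/\Lambda.
\end{equation}

Let $\varepsilon_k$ be $r^{-k}$ times the Euclidean norm of $[(z-m)(\x^\alpha)]_{|\alpha|=k}$. Then $\varepsilon_0=0$ and $\sum_k\varepsilon_k^2=b^2$. As in \cite[Lemma 5.1]{AZSM}, every absolute row sum and column sum of ${\bf A}_{k,l}$ is at most $kD_0R^{k-l-1}$, because $\alpha_j\le k$ and $|\beta-\alpha+{\bf e}_j|=l-k+1$. The Schur test gives the same bound for the Euclidean operator norm. Both $z$ and $m$ satisfy \eqref{blocks} for $1\le k\le N$. For these $k$, the function $\varepsilon_k$ is therefore absolutely continuous, $\varepsilon_k(0)=0$, and almost everywhere
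\[
\dot\varepsilon_k\le\frac{kD_0}{r}\sum_{l\ge k-1}\theta^{2(l-k+1)}\varepsilon_l.
\]

Set $\nu(t)=Ne^{-\Lambda t}$ and $U(t)=\sum_{k=1}^N\max\{\theta^{k-\nu(t)}-1,0\}\,\varepsilon_k(t)$. Only indices $k<\nu$ contribute. Observe that
\[
\frac{D_0}{r}\sum_{k\le l+1}\theta^{k-\nu}\theta^{2(l-k+1)}\le\frac{D_0}{r}\,\frac{\theta^{l+1-\nu}}{1-\theta}=\Lambda\ln(1/\theta)\,\theta^{l-\nu}.
\]
Differentiating both the $\varepsilon_k$ and the weights, we obtain almost everywhere
\[
\dot U\le\Lambda\nu\ln(1/\theta)\Big(\sum_{l\ge1}\theta^{l-\nu}\varepsilon_l-\sum_{1\le l<\nu}\theta^{l-\nu}\varepsilon_l\Big)
\le\frac{\Lambda\nu\ln(1/\theta)}{\sqrt{1-\theta^2}}\;b .
\]
By \eqref{bint}, $U\le N\ln(1/\theta)(1-\theta^2)^{-(d+1)/2}$. If $\nu\ge2$, then $U\ge(1-\theta)\theta^{1-\nu}\varepsilon_1$. Since $|\y_{1,N}-\x|=\theta^2R\,\varepsilon_1$ and $\theta\ln(1/\theta)\le1-\theta$, this proves \eqref{globalbound}.
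\end{proof}

\subsection{Proof of Theorem \ref{optimal}}

We work with functions that are smooth near $K$, and identify those that agree on $K$. We need three classical facts about a compact Lipschitz domain.
\begin{itemize}
\item[(F1)] (Sobolev) If $s>k+d/2$, then $\|g\|_{C^k(K)}\le C\|g\|_s$. The $C^1(K)$ norm controls the Lipschitz constant on $K$.
\item[(F2)] (Markov) For $p\in\PP_N$ we have $\|p\|_{C^k(K)}\le C_kN^{2k}\|p\|_K$, and consequently $\|p\|_K\le CN^d\|p\|_0$. This follows from the case of convex bodies \cite{Wi}, since $K$ is a union of congruent truncated cones.
\item[(F3)] (Bernstein--Walsh--Siciak \cite{Si,Le}) A uniformly bounded family of functions on $K$ satisfies $\min_{p\in\PP_N}\|g-p\|_K\le C\rho_0^N$, with common constants $C$ and $\rho_0<1$, if and only if it extends to a uniformly bounded holomorphic family on some $K_\delta$.
\end{itemize}
For a family as in (F3), apply (F2) to the differences of consecutive best approximants and sum. It follows that the family is bounded in every $C^k(K)$, and that
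\begin{equation}\label{sobapprox}
\min_{p\in\PP_N}\|g-p\|_s\le C\rho_1^N\qquad\text{for every $s$ and every }\rho_1>\rho_0.
\end{equation}

Fix a coordinate $x_j$ and put $g_t=x_j\circ\Phi_t$, so that $\partial_tg_t=Lg_t$. The first lemma shows that the first block of a moment path is determined by its initial state, up to an exponentially small multiple of the size of the path.

\begin{lemma}\label{duality}
Let $\rho(T)<\rho<1$ and fix $s$. There are $p_t\in\PP_N$, $0\le t<T$, with $\|g_t-p_t\|_s\le C\rho^N$, such that every moment path $m$ for $\PP_N\subset(\VV_N,\|\cdot\|_s)$ satisfies
\[
|m(t)(x_j)-m(0)(p_t)|\le C\rho^N\int_0^t\|m(\sigma)\|\,d\sigma .
\]
\end{lemma}

\begin{proof}
Take $\rho(T)<\rho_1<\rho$. Let $Q$ be the orthogonal projection onto $\PP_N$ for $\|\cdot\|_{s+1}$, and put $p_t=Qg_t$ and $h_t=g_t-p_t$. Then $p_0=x_j$, and $\|h_t\|_{s+1}\le C\rho_1^N$ by \eqref{sobapprox}. For each $k$, the derivative $\partial_t^kh_t=(I-Q)L^kg_t$ is bounded in $\|\cdot\|_{s+1}$, uniformly in $t$ and $N$. The Landau--Kolmogorov inequality on $[0,T)$ states that
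\[
\sup\|\partial_th\|\le C_k\big(\sup\|h\|+\sup\|h\|^{1-1/k}\sup\|\partial_t^kh\|^{1/k}\big).
\]
With $k$ large it gives $\|\partial_th_t\|_{s+1}\le C\rho^N$. So the residual $w_t=Lp_t-\partial_tp_t=\partial_th_t-Lh_t$ lies in $\VV_N$ and has $\|w_t\|_s\le C\rho^N$. Now integrate $\frac{d}{d\sigma}m(\sigma)(p_{t-\sigma})=m(\sigma)(w_{t-\sigma})$ over $[0,t]$.
\end{proof}

The next lemma describes the long-time motion. Its first step is the limit retraction argument of holomorphic iteration theory \cite{Be,Ab}.

\begin{lemma}\label{structure}
Suppose that $\rho(\infty)<1$. There is a retraction $\Gamma$ of $K$ onto $\At$ that is holomorphic near $K$, commutes with the flow, and satisfies
\begin{equation}\label{phase}
|\Phi_t\x-\Phi_t\Gamma\x|\le Ce^{-\mu t}\dist(\x,\At),\qquad\x\in K,\ t\ge0,
\end{equation}
for some $\mu>0$. There are also a map $\Psi$ into some ${\mathbb C}^{d'}$, holomorphic near $K$, a real diagonal matrix $\Omega$, and a map $\Theta$ holomorphic near $\Psi(\At)$, such that $\Psi\circ\Phi_t=e^{\ii t\Omega}\Psi$ on $K$ and $\Theta\circ\Psi={\rm id}$ on $\At$.
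\end{lemma}

\begin{proof}
Let $\mathcal O$ be the Banach space of bounded holomorphic maps $K_\delta\to{\mathbb C}^d$. For small $\delta$, the closure $\mathcal S$ of $\{\Phi_t\}_{t\ge0}$ in $\mathcal O$ is compact, by (F3) and Montel's theorem. Elements of $\mathcal O$ are determined by their values on $K$, so the topology of $\mathcal S$ is that of uniform convergence on $K$. Composition on $K$ makes $\mathcal S$ a compact commutative topological semigroup. By Cauchy's estimates, the norm of $\mathcal O$ controls Lipschitz constants on $K_{\delta/2}$.

Let ${\mathcal G}\subset\mathcal S$ be the set of limit points of $\Phi_t$ as $t\to\infty$. It is a closed ideal. Take $u=\lim\Phi_{t_k}$ and $v=\lim\Phi_{s_k}$ in $\mathcal G$. After passing to subsequences, $s_k-t_k\to\infty$ and $\Phi_{s_k-t_k}$ converges to some $w\in\mathcal G$, which satisfies $wu=v$. Hence $\mathcal G$ is a compact abelian group. Let $\Gamma$ be its identity.

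Every limit point of $h_t=\Phi_t-\Phi_t\Gamma$ has the form $u-u\Gamma=0$, so $h_t\to0$ in $\mathcal O$. The sets $\Phi_t(K)$ are nested and compact, so $\Gamma(K)\subset\At$. A point ${\bf a}\in\At$ equals $\Phi_t\x_t$ for some $\x_t\in K$, and then ${\bf a}-\Gamma{\bf a}=h_t(\x_t)\to0$. Thus $\Gamma$ is a retraction onto $\At$.

The maps $h_t$ vanish on $\At$ and are uniformly Lipschitz, so $|h_t(\x)|\le C\dist(\x,\At)$. Choose $\tau>0$ such that $h_\tau$ has Lipschitz constant at most $1/2$. Then $|h_\tau(\x)|\le\frac12|\x-\Gamma\x|$ on $K$. Applied at the point $\Phi_t\x$, this reads $|h_{t+\tau}(\x)|\le\frac12|h_t(\x)|$. This proves \eqref{phase}.

For a character $\chi$ of $\mathcal G$, let $\psi_\chi=\int_{\mathcal G}\overline{\chi(u)}\,u\,du\in\mathcal O$, where $du$ is Haar measure. Then $\psi_\chi\circ\Phi_t=\chi(\Phi_t\Gamma)\psi_\chi$ on $K$. The factor is continuous, multiplicative in $t$ and of modulus one, so it equals $e^{\ii\omega_\chi t}$ for a real $\omega_\chi$. Linear combinations of characters are dense in $C(\mathcal G)$. By approximating a probability density concentrated near $\Gamma$, we see that $\Gamma$ is a limit in $\mathcal O$ of linear combinations of the $\psi_\chi$. So there are a finite list $\Psi$ of components of the $\psi_\chi$ and a matrix ${\bf S}$ such that $\eta={\bf S}\Psi-\Gamma$ has Lipschitz constant at most $1/2$ on $K_{\delta/2}$. The map ${\rm id}+\eta$ is biholomorphic from $K_{\delta/2}$ onto its image, and it equals ${\bf S}\Psi$ on $\At$. Take $\Theta=({\rm id}+\eta)^{-1}\circ{\bf S}$.
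\end{proof}

We now choose well-conditioned coordinates on $\PP_N$, each of which either oscillates exactly or decays under the true flow. The selection follows the maximal determinant principle of Fekete and Auerbach. In the next lemma and in the proof of part (b), scalars are complex.

\begin{lemma}\label{basis}
Suppose that $\rho(\infty)<1$. There is an integer $s>1+d/2$ with the following property. For each $N$ there are a basis $q_1,\dots,q_n$ of $\PP_N$ and linear functionals $\lambda_1,\dots,\lambda_n$ on smooth functions such that
\[
\lambda_l(q_{l'})=\delta_{ll'},\qquad|\lambda_l(g)|\le C\|g\|_s,\qquad\|q_l\|_K\le C.
\]
Moreover, there are a set $I\subset\{1,\dots,n\}$ and real numbers $\beta_l$ such that, for all $t\ge0$,
\begin{align}
\lambda_l(g\circ\Phi_t)&=e^{\ii\beta_lt}\lambda_l(g),&& l\in I,\label{osc}\\
|\lambda_l(g\circ\Phi_t)|&\le Ce^{-\mu t}\|g\|_s,&& l\notin I.\label{trans}
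\end{align}
\end{lemma}

\begin{proof}
The closure of $\{e^{\ii t\Omega}\}_{t\ge0}$ is a torus $\mathbb T$, of some dimension $\kappa\ge0$, and it preserves $\Psi(\At)$. It acts on $\At$ by $\vartheta\cdot{\bf a}=\Theta(\vartheta\Psi({\bf a}))$. All derivatives of this action in $\vartheta$ are bounded uniformly in ${\bf a}$. Let $\chi_k$, $k\in{\mathbb Z}^\kappa$, be the characters of $\mathbb T$, and define
\[
\ell_{{\bf a},k}(g)=(1+|k|)^{\kappa+1}\int_{\mathbb T}g(\vartheta\cdot{\bf a})\overline{\chi_k(\vartheta)}\,d\vartheta,\qquad
\ell_\x(g)=g(\x)-g(\Gamma\x).
\]
Let $\mathcal D$ be the set of all these functionals, for ${\bf a}\in\At$, $k\in{\mathbb Z}^\kappa$ and $\x\in K$. Fix $s>\kappa+1+d/2$. Integration by parts and (F1) give $|\lambda(g)|\le C\|g\|_s$ for all $\lambda\in\mathcal D$. The $\ell_{{\bf a},k}$ satisfy \eqref{osc} by invariance of Haar measure. The $\ell_\x$ satisfy \eqref{trans} by \eqref{phase} and (F1). Fourier inversion gives
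\[
g(\x)=\ell_\x(g)+\sum_k(1+|k|)^{-\kappa-1}\ell_{\Gamma\x,k}(g),
\]
and therefore
\begin{equation}\label{norming}
\|g\|_K\le C\sup_{\lambda\in\mathcal D}|\lambda(g)|.
\end{equation}

The restrictions of the elements of $\mathcal D$ thus form a bounded spanning subset of $\PP_N^*$. Fix any basis of $\PP_N^*$. Choose $\lambda_1,\dots,\lambda_n\in\mathcal D$ whose determinant has modulus at least half the supremum over all choices, and let $q_1,\dots,q_n$ be the dual basis. By Cramer's rule, $|\lambda(q_l)|\le2$ for every $\lambda\in\mathcal D$. Then \eqref{norming} bounds $\|q_l\|_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
By \eqref{lower}, only upper bounds are needed.

(a) For finite $T$, the maps $\Phi_t$, $t\le T$, are holomorphic and uniformly bounded on some $K_\delta$. So $\rho(T)<1$ by (F3). By (F1), solutions starting in $K$ give moment paths of cost at most $C/\gamma$, and their initial states span $\PP_N^*$. Hence the Riccati closure exists, and its path $m$ from $\x_0\in K$ satisfies
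\[
\int_0^t\|m\|\,d\sigma\le\sqrt t\,e^{\gamma t}J(m)^{1/2}\le C\sqrt{t/\gamma}\,e^{\gamma t}.
\]
Also $m(0)(p_t)=p_t(\x_0)=g_t(\x_0)+O(\rho^N)$. Lemma \ref{duality} now gives \eqref{riccatibound}.

(b) \emph{Construction of the closure.} Take the data of Lemma \ref{basis} and use the norm $\|\cdot\|_s$. Differentiating \eqref{osc} gives $\lambda_l(Lg)=\ii\beta_l\lambda_l(g)$ for $l\in I$. Put
\[
\VV^\circ=\{g\in\VV_N:\lambda_l(g)=0\text{ for all }l\in I\},\qquad
\PP^\circ=\PP_N\cap\VV^\circ={\rm span}\{q_l:l\notin I\}.
\]
Then $L\PP^\circ\subset\VV^\circ$ and $\VV_N={\rm span}\{q_l:l\in I\}\oplus\VV^\circ$.

For $l\notin I$, the functionals $g\mapsto\lambda_l(g\circ\Phi_t)$ form a moment path for the pair $\PP^\circ\subset\VV^\circ$. By \eqref{trans}, its cost on $[0,\infty)$ with $\gamma=-\mu/2$ is at most $C$. The initial states of these paths form a basis of $(\PP^\circ)^*$. Proposition \ref{lqr} therefore gives a time-independent Riccati closure $\Pi^\circ:\VV^\circ\to\PP^\circ$ for this $\gamma$. Define $\Pi_N$ to be $\Pi^\circ$ on $\VV^\circ$ and the identity on ${\rm span}\{q_l:l\in I\}$. It is a projection of $\VV_N$ onto $\PP_N$.

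The operator $\Pi_NL$ preserves $\PP^\circ$. Its eigenvalues there have real part less than $-\mu/2$, since all closed-loop paths have finite cost. On $\PP_N/\PP^\circ$ it is diagonal with eigenvalues $\ii\beta_l$, since $\lambda_l\circ\Pi_N=\lambda_l$ for $l\in I$. This proves the statement about the spectrum.

\emph{Decomposition of a solution.} Let $y$ solve \eqref{section} with $\x_0\in K$. Then $m=y\circ\Pi_N$ is a moment path for $\PP_N\subset\VV_N$. Its restriction $m^\circ$ to $\VV^\circ$ is the optimal path with initial state $\sum_{l\notin I}q_l(\x_0)\lambda_l$. Comparison with the same combination of the paths above gives
\begin{equation}\label{tail}
\int_0^\infty e^{\mu t}\|m^\circ\|^2dt\le Cn^2,\qquad\text{and hence}\qquad\int_t^\infty\|m^\circ\|\,d\sigma\le Cne^{-\mu t/2}.
\end{equation}

Let $l\in I$. By (F2), $\|q_l\|_{s+1}\le CN^c$, and so $|\beta_l|=|\lambda_l(Lq_l)|\le CN^c$. Thus $Lq_l-\ii\beta_lq_l$, which lies in $\VV^\circ$, has norm at most $CN^c$. We have
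\[
\frac{d}{dt}\Big(e^{-\ii\beta_lt}y(t)(q_l)\Big)=e^{-\ii\beta_lt}\,m^\circ(t)(Lq_l-\ii\beta_lq_l).
\]
By \eqref{tail}, there are numbers $b_l$ such that
\begin{equation}\label{amplitudes}
|b_l|\le CN^c,\qquad|y(t)(q_l)-b_le^{\ii\beta_lt}|\le CN^ce^{-\mu t/2}.
\end{equation}

Put $m_\infty(t)=\sum_{l\in I}b_le^{\ii\beta_lt}\lambda_l$ and $v=m-m_\infty$. Both are moment paths. For $g\in\VV_N$, the function $g^\circ=g-\sum_{l\in I}\lambda_l(g)q_l$ lies in $\VV^\circ$, has norm at most $CN^c\|g\|_s$, and satisfies
\[
v(t)(g)=m^\circ(t)(g^\circ)+\sum_{l\in I}\lambda_l(g)\big(y(t)(q_l)-b_le^{\ii\beta_lt}\big).
\]
By \eqref{tail} and \eqref{amplitudes}, $\int_0^\infty\|v\|\,dt\le CN^c$.

\emph{The error.} Let $\rho(\infty)<\rho<1$. By \eqref{osc}, the identity $m_\infty(t)(x_j)=m_\infty(0)(g_t)$ holds exactly. Applying Lemma \ref{duality} to $v$, we obtain, uniformly in $t\ge0$,
\begin{align*}
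y(t)(x_j)&=m_\infty(0)(g_t)+v(0)(p_t)+O(N^c\rho^N)\\
&=p_t(\x_0)+m_\infty(0)(g_t-p_t)+O(N^c\rho^N)\\
&=g_t(\x_0)+O(N^c\rho^N).
\end{align*}
The closure does not depend on $\rho$, so letting $\rho$ decrease to $\rho(\infty)$ proves \eqref{rate}.
\end{proof}

\subsection{Proofs of Theorem \ref{character} and Corollary \ref{basin}}

\begin{proof}[Proof of Theorem \ref{character}]
Statements (i) and (ii) are equivalent by \eqref{lower} and Theorem \ref{optimal}. Statements (ii) and (iii) are equivalent by (F3).

(ii)$\Rightarrow$(iv). Apply Lemma \ref{structure}. The set $\At$ is the fixed point set of the analytic retraction $\Gamma$, and it lies in the interior of $K$. We straighten $\Gamma$ by Cartan's device \cite{Ca}. For ${\bf a}\in\At$, the matrix ${\bf P}=D\Gamma({\bf a})$ is a projection. The map
\[
\varphi(\x)=({\bf I}-{\bf P})(\x-\Gamma\x)+{\bf P}(\Gamma\x-{\bf a})
\]
satisfies $D\varphi({\bf a})={\bf I}$ and $\varphi\circ\Gamma={\bf P}\varphi$. In the chart $\varphi$, the set $\At$ is therefore the range of ${\bf P}$. Being compact, it has finitely many components. Estimate \eqref{phase} implies \eqref{stable}. The map $\Psi|_\At$ is an embedding because it has the analytic left inverse $\Theta$.

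(iv)$\Rightarrow$(iii). Let $\pi$ be the nearest point projection onto $\At$, which is real analytic near $\At$, and put $F_t=\Phi_t\circ\pi$. Let $\mathbb T$ be the closure of $\{e^{\ii t\Omega}\}_{t\ge0}$. The map $(\vartheta,\x)\mapsto\Psi^{-1}(\vartheta\Psi(\pi\x))$ is real analytic, and it equals $F_t(\x)$ at $\vartheta=e^{\ii t\Omega}$. Since ${\mathbb T}\times\At$ is compact, all $F_t$ are holomorphic and uniformly Lipschitz on one complex neighborhood of $\At$.

Choose $\tau>0$ such that the factor in \eqref{stable} is at most $1/4$, and put $h=\Phi_\tau-\pi\circ\Phi_\tau$. For real $\x$ near $\At$ we have $|h(\x)|\le\frac14\dist(\x,\At)$, so $\|Dh\|\le1/4$ on $\At$. The identities
\[
h\circ\pi=0,\qquad F_t\circ\Phi_\tau\circ\pi=F_{t+\tau}
\]
hold at real points near $\At$. Hence they hold on $\At_\eta$ for a small $\eta$ independent of $t$. After decreasing $\eta$, we also have $|h(\zeta)|\le\frac12|\zeta-\pi\zeta|$ on $\At_\eta$, and the maps $\Phi_t$, $0\le t\le\tau$, are holomorphic, bounded and Lipschitz on a set containing $\At_\eta\cup\pi(\At_\eta)$.

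Let $\zeta_l=\Phi_\tau(\zeta_{l-1})$ and $d_l=|\zeta_l-\pi\zeta_l|$. Suppose that $\zeta_0,\dots,\zeta_{k-1}\in\At_\eta$. Then $d_l\le2^{-l}d_0$ for $l\le k$, and
\[
\pi\zeta_k-F_{k\tau}\zeta_0=\sum_{l=1}^k\Big(F_{(k-l)\tau}(\Phi_\tau\zeta_{l-1})-F_{(k-l)\tau}(\Phi_\tau\pi\zeta_{l-1})\Big).
\]
The sum has norm at most $Cd_0$. Both $d_0$ and $\dist(F_{k\tau}\zeta_0,\At)$ are at most $C\dist(\zeta_0,\At)$. Hence $\dist(\zeta_k,\At)\le C_1\dist(\zeta_0,\At)$, with $C_1\ge1$ independent of $k$. By induction, all iterates of a point of $\At_{\eta/C_1}$ stay in $\At_\eta$. So all $\Phi_t$ are holomorphic and uniformly bounded on $\At_{\eta/C_1}$. By \eqref{stable}, a fixed time carries $K$, and therefore some $K_\delta$, into this set. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{basin}]
The union of the given attractors is compact and asymptotically stable. By Wilson's theorem \cite{Wil}, it has a smooth Lyapunov function that is proper on the basin and has negative derivative off the attractors. A large sublevel set $K$ contains the given compact set and satisfies Assumption \ref{domain}. Its attractor $\At$ is the given union. The local estimate \eqref{stable} extends to $K$, since $K$ enters any neighborhood of $\At$ in bounded time. For $\Psi$, take the exponentials of the angle coordinates on each component, extended by zero to the other components, together with a locally constant function that labels the components. Thus (iv) holds.
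\end{proof}

\subsection{Proof of Theorem \ref{lyapunov}}

\begin{proof}
Let $\Phi_{t,\sigma}$ be the flow from time $\sigma$ to time $t$. The hypotheses imply that $K$ has smooth boundary and is forward invariant, that $\f(t,{\bf 0})={\bf 0}$, and that $|\Phi_{t,\sigma}\x|\le Ce^{-\mu(t-\sigma)/2}|\x|$ on $K$. Choose $\tau$ with $\|D\Phi_{\sigma+\tau,\sigma}({\bf 0})\|\le1/4$ for all $\sigma$. By Gronwall's inequality, the flow maps over any fixed time span are holomorphic and bounded on a complex neighborhood of $K$, uniformly in $\sigma$. Cauchy's estimates then give a complex ball about ${\bf 0}$ that every $\Phi_{\sigma+\tau,\sigma}$ maps into itself. A fixed time span carries a complex neighborhood of $K$ into this ball. So all $\Phi_{t,\sigma}$, $t\ge\sigma$, are holomorphic and uniformly bounded on one complex neighborhood of $K$.

Let $\mathcal T$ be Taylor truncation at degree $a-1$. Its kernel is preserved by $L_t$. On this kernel the norm $\|g\|_V^2=\int_Kg^2V^{-a}$ is finite, and $\|g\|_V\le C\|g\|_{C^a(K)}$ by Taylor's theorem. There $\Pi$ acts as the orthogonal projection onto $\PP^\circ=\PP_N\cap\ker\mathcal T$. By the choice of $a$,
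\[
{\rm div}(V^{-a}\f)=V^{-a}\big({\rm div}\,\f-aL_tV/V\big)\ge2V^{-a}.
\]
Let $v\in\PP^\circ$, and integrate $V^{-a}\f\cdot\nabla(v^2)$ by parts over $K$ with a small ball about ${\bf 0}$ removed. The term on $\partial K$ is nonpositive. The term on the small sphere tends to zero, since $v^2V^{-a}$ is bounded and $\f=O(|\x|)$. Hence
\begin{equation}\label{dissip}
\langle\Pi L_tv,v\rangle_V=\langle L_tv,v\rangle_V\le-\|v\|_V^2,\qquad v\in\PP^\circ.
\end{equation}

Fix $t$ and $j$, and put $g_\sigma=x_j\circ\Phi_{t,\sigma}$ for $0\le\sigma\le t$. Both $g_\sigma$ and $\partial_\sigma g_\sigma=-L_\sigma g_\sigma$ are uniformly bounded and holomorphic on a complex neighborhood of $K$. Let $Q$ be the orthogonal projection onto $\PP_N$ for $\|\cdot\|_s$, where $s>a+1+d/2$, and put $h_\sigma=(I-{\mathcal T})(I-Q)g_\sigma$. By (F1), (F3) and \eqref{sobapprox}, both $h_\sigma$ and $\partial_\sigma h_\sigma$ are $O(\rho_1^N)$ in $C^{a+1}(K)$ for some $\rho_1<1$. The polynomial $p_\sigma=g_\sigma-h_\sigma\in\PP_N$ satisfies $p_t=x_j$ and
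\[
\partial_\sigma p_\sigma+L_\sigma p_\sigma=w_\sigma,\qquad w_\sigma=-\partial_\sigma h_\sigma-L_\sigma h_\sigma\in\ker{\mathcal T},\qquad\|w_\sigma\|_V\le C\rho_1^N.
\]

Let $q_\sigma\in\PP_N$ solve $\partial_\sigma q_\sigma+\Pi L_\sigma q_\sigma=0$ with $q_t=x_j$. By \eqref{section}, $y(\sigma)(q_\sigma)$ is constant, so $y(t)(x_j)=q_0(\x_0)$. The difference $v_\sigma=q_\sigma-p_\sigma$ solves
\[
-\partial_\sigma v_\sigma=\Pi L_\sigma v_\sigma+\Pi w_\sigma,\qquad v_t=0.
\]
It therefore stays in $\PP^\circ$, and \eqref{dissip} gives $\|v_0\|_V\le C\rho_1^N$. Since $V\le1$ on $K$, fact (F2) gives $\|v_0\|_K\le CN^d\rho_1^N$. Thus $|y(t)(x_j)-g_0(\x_0)|\le CN^d\rho_1^N$, which proves \eqref{alltime} for any $\rho\in(\rho_1,1)$.
\end{proof}

\section{Conclusion and discussions}

The small data and short horizons in the convergence theory of the Carleman linearization come from setting the discarded monomials to zero. With a suitable linear closure, a finite section of the same size has the exponential rate of best polynomial approximation of the flow. Over the entire time horizon, exponential convergence on a trapping region is possible exactly when the attractor is an exponentially stable analytic manifold that carries a rotation.

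Several questions remain. The constants in Theorems \ref{optimal}, \ref{character} and \ref{lyapunov} are not explicit in general, and we have not studied the numerical conditioning of the Riccati equation. We do not know whether the closures for cycles and tori can always be chosen real. Nor have we characterized the systems for which closures converge uniformly in time at a rate slower than exponential. For control design, it would be useful to extend the input-independent closure of Theorem \ref{lyapunov} beyond a common equilibrium.

\end{document}
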